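\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\modd}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\def\Re{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title[Vanishing Coefficients of Newforms]{Multiplicative Functions and Vanishing Coefficients of Newforms: Serre's Theorem Uniformly in the Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip8pt
\maketitle

\section{Introduction}

Lehmer asked whether a coefficient of Ramanujan's cusp form
\[
\sum_{n\ge1}\tau(n)e^{2\pi inz}=e^{2\pi iz}\prod_{j\ge1}\left(1-e^{2\pi ijz}\right)^{24}
\]
can be zero. The answer is not known. Other cusp forms certainly have vanishing coefficients, and for these one asks how many.

Let $f=\sum a_ne^{2\pi inz}$, $a_1=1$, be a holomorphic newform of weight $k\ge2$, level $N$ and nebentypus $\psi$. Suppose that it does not have complex multiplication: no nonprincipal Dirichlet character $\chi$ satisfies $\chi(p)a_p=a_p$ for all but finitely many primes $p$. For complex $\xi$ let $\pi_f(x,\xi)$ count the primes $p\le x$ with $a_p=\xi$.

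Serre \cite{Serre} proved that $\pi_f(x,0)\ll_f x(\log x)^{-1-b}$ for some $b>0$, and deduced that the integers with $a_n\ne0$ have a positive density $\rho$. For forms with integer coefficients Thorner and Zaman \cite{TZ}, following Wan and V.~K.~Murty, obtained
\[
\pi_f(x,\xi)\ll_f x(\log\log x)^2(\log x)^{-2},
\]
and for elliptic curves $\pi_f(x,0)\ll_f x^{3/4}$, see Elkies \cite{Elkies}. These are estimates for a fixed form. The effective Sato--Tate theorem gives a bound with an absolute constant, for forms with trivial nebentypus:
\[
\pi_f(x,0)\ll x(\log x)^{-3/2}\log(kN\log x),
\]
see Gafni, Thorner and Wong \cite{GTW}. It is nontrivial only when $\log x$ is large compared with $(\log N)^2$. When $x$ is a small power of $N$ it is small compared with the conductors of the $L$-functions concerned. In that range one has usually either assumed the Riemann hypothesis for automorphic $L$-functions or, as Duke and Kowalski \cite{DK} did, allowed exceptional forms.

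Our main result, Theorem \ref{main}, is a bound that holds in this range for every form. Set
\[
Q=10kN,\qquad Y=k\exp\left(\sqrt{\log Q\log\log Q}\right).
\]
Then, with absolute constants throughout,
\begin{equation}\label{eq:main}
\pi_f(x,\xi)\ll x\exp\left(-c\,\frac{(\log x)^2}{\log Qx}\right),\qquad x\ge Y^C.
\end{equation}
In a given weight $Y^C=N^{o(1)}$. Thus almost all of the $a_p$ are already nonzero when $x$ is smaller than any fixed power of the level, and for each $\varepsilon>0$ there is a $\delta>0$ such that
\[
\pi_f(x,\xi)\ll_{k,\varepsilon}x^{1-\delta},\qquad x\ge N^{\varepsilon}.
\]
Nothing is assumed about the nebentypus, the factorisation of $N$, or the field generated by the coefficients.

One ingredient is very recent. In 2026 OpenAI \cite{OpenAI} established a zero-free half-plane for Dirichlet $L$-functions and for Hecke $L$-functions over $\Q(\sqrt{-3})$. Cureton and Thorner \cite{CT} extended it to all number fields, and Liu \cite{Liu} improved their constant to less than $7/8$. We use the following statement.

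\smallskip
\noindent(Z)\quad\emph{For every number field $K$ and every Hecke character $\eta$ of $K$ of finite order, $L(s,\eta)$ has no zero with $\Re s>31/32$.}
\smallskip

\noindent These works are at present preprints. Theorems \ref{main} to \ref{question} rest upon them; Theorem \ref{sieve} and Lemma \ref{large} do not. Any absolute constant less than $1$ would serve in place of $31/32$.

For a fixed form, (Z) and Serre's argument give a power saving at once. The difficulty lies in the uniformity. The statement (Z) says nothing about the $L$-function of $f$, and reaches $f$ only through its residual Galois representations. If the coefficient field has degree $d$, then the smallest residue field that can be guaranteed has a power of $d$ elements, and so the Chebotarev theorem requires $x$ to exceed a power of $d$. However, $d$ is expected usually to be as large as a power of $N$.

We turn a large degree to advantage. An equation $a_p=0$ holds for all the conjugates of $f$ simultaneously. Thus $d$ distinct adjoint lifts take the value $-1$ on one and the same set of primes, and the large sieve shows that such a set is thin. The sieve is the stronger the larger $d$ is, and Galois representations are the stronger the smaller $d$ is. Between them they cover every $d$ once $x\ge Y^C$.

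The use of products of small primes in the large sieve is Linnik's \cite{Linnik}, and was carried over to automorphic forms by Duke and Kowalski \cite{DK}. That conjugation multiplies a single vanishing is familiar from the work of Rohrlich \cite{Rohrlich} on $L$-values. Our treatment of residual representations follows Ribet \cite{Ribet} and Billerey and Dieulefait \cite{BD}, save that we count the exceptional primes instead of bounding the largest.

In level one we remove the dependence upon the weight altogether. Theorem \ref{levelone} asserts that
\[
\pi_f(x,0)\ll x\exp\left(-c\log x/(\log\log x)^2\right)
\]
with the same constants for all eigenforms on $SL(2,\mathbb Z)$. In particular, their densities $\rho$ are bounded away from zero.

The present study began with two matters raised by Elliott and Kish \cite{EK}. The first is how far Serre's theorem on a residue class can be made uniform in the modulus $D$. Theorem \ref{progressions} gives an asymptotic formula with $D$ up to a power of $x$, while the level ranges up to an arbitrary fixed power of $x$. The second is the question how large $x$ must be before an inequality
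\[
\sum_{\substack{p\le x\\ a_p\ne0}}\frac{1-\Re\chi(p)}{p}\le B,
\]
with $\chi$ nonprincipal $\modd D$, forces the form to be of exceptional type. Theorem \ref{question} shows that for a given holomorphic or Maass form a power of $\log D$ suffices, and an example shows that nothing less will do.

Implied constants, and the positive constants $A,c,C,c_j,C_j$, are absolute unless a dependence is indicated.

\section{Multiplicative Functions}

No automorphic forms appear in this section. We first show that if many almost orthogonal multiplicative functions are all biased on the same set of primes, then that set is small.

\begin{theorem}\label{sieve}
Let $H\ge3$ and $1\le R\le H$. Let $g_1,\dots,g_R$ be multiplicative functions, supported on the squarefree integers, that satisfy $|g_j(p)|\le3$ and
\begin{equation}\label{eq:orth}
\Bigl|\sum_{n\ge1}g_i(n)\overline{g_j(n)}\,e^{-n/X}\Bigr|\le HX^{3/4},\qquad i\ne j,\quad X\ge1.
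\end{equation}
Let $x\ge2$, and let $E$ be a set of primes not exceeding $x$ for which
\[
\Bigl|\sum_{p\in E}g_j(p)\Bigr|\ge\frac{|E|}{2},\qquad 1\le j\le R.
\]
Then
\[
|E|\ll x(\log Hx)^9\exp\left(-\frac{\log R\,\log x}{8\log Hx}\right).
\]
\end{theorem}

\emph{Remark}. The hypothesis \eqref{eq:orth} carries information only when $X$ exceeds a power of $H$, whereas $x$ may be much smaller than $H$. We bridge the gap with products of members of $E$.

\begin{lemma}\label{ls}
Under the hypotheses of Theorem \ref{sieve}, for $X\ge H^8$ and complex $u_n$,
\[
\sum_{j\le R}\Bigl|\sum_{n\le X}u_ng_j(n)\Bigr|^2\ll X(\log X)^8\sum_{n\le X}|u_n|^2.
\]
\end{lemma}

\noindent\emph{Proof}. By duality it suffices to obtain the corresponding bound for
\[
\sum_{n\le X}\Bigl|\sum_jv_jg_j(n)\Bigr|^2\le e\sum_{i,j}v_i\overline{v_j}\sum_{n\ge1}g_i(n)\overline{g_j(n)}\,e^{-n/X}.
\]
Since $|g_j(n)|^2$ is at most the ninefold divisor function, an inner sum with $i=j$ is $O(X(\log X)^8)$. By \eqref{eq:orth} the terms with $i\ne j$ contribute at most $eRHX^{3/4}\sum|v_j|^2$, and $RH\le H^2\le X^{1/4}$. \qed

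\begin{lemma}\label{symm}
Let $z_1,\dots,z_m$ be complex numbers of modulus at most $3$ whose sum $S$ satisfies $|S|\ge m/2$. If $r\ge1$ and $m\ge C_0r^3$, then their $r$th elementary symmetric function $e_r$ satisfies $|e_r|\ge|S|^r/(2\,r!)$.
\end{lemma}

\noindent\emph{Proof}. On the circle $|w|=r/|S|$ we have $|wz_i|\le6r/m$, and so
\[
\prod_{i\le m}(1+wz_i)=\exp\left(wS+O(m|w|^2)\right)=e^{wS}+O\left(e^rr^2/m\right).
\]
By Cauchy's integral formula and Stirling's estimate,
\[
e_r=\frac{S^r}{r!}+O\left(\frac{r^2}{m}\Bigl(\frac{e|S|}{r}\Bigr)^r\right)=\frac{S^r}{r!}\left(1+O\Bigl(\frac{r^{5/2}}{m}\Bigr)\right).
\]
It remains to fix $C_0$ sufficiently large. \qed

\noindent\emph{Proof of Theorem \ref{sieve}}. Put $m=|E|$, let $r$ be the least integer for which $x^r\ge H^8$, and set $X=x^r$. Then
\[
r\log x=\log X\le8\log Hx.
\]
The asserted bound exceeds $(\log Hx)^9$, since $R\le H$. We may therefore assume that $m\ge C_0r^3$.

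Let $u_n$ be $1$ if $n$ is a product of $r$ distinct members of $E$, and $0$ otherwise. There are at most $m^r/r!$ such products, and none exceeds $X$. The sum $\sum u_ng_j(n)$ is the $r$th elementary symmetric function of the numbers $g_j(p)$, $p\in E$. Lemmas \ref{ls} and \ref{symm} give
\[
R\left(\frac{(m/2)^r}{2\,r!}\right)^2\ll x^r(\log X)^8\,\frac{m^r}{r!}.
\]
Hence $m^r\ll(4xr)^r(\log X)^8R^{-1}$, so that $m\ll xr(\log X)^8R^{-1/r}$. The bounds on $r$ and $\log X$ complete the proof. \qed

The next result transfers information from primes to integers.

\begin{lemma}\label{brun}
Let $g$ be multiplicative with values in $\{0,1\}$, let $E$ be the set of primes on which it vanishes, and put
\[
\rho_p=\Bigl(1-\frac1p\Bigr)\sum_{j\ge0}\frac{g(p^j)}{p^j},\qquad z=\exp\left((\log x)^{2/3}\right).
\]
Then for $x\ge2$ and $(a,D)=1$,
\begin{multline*}
\sum_{\substack{n\le x\\ n\equiv a\modd D}}g(n)=\frac xD\prod_{p\nmid D}\rho_p\\
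+O\Biggl(\frac xD\Bigl(e^{-(\log x)^{1/3}}+\sum_{\substack{p\in E\\ p>z}}\frac1p\Bigr)+|E\cap[2,x]|+x^{1/2}\Biggr).
\end{multline*}
\end{lemma}

\noindent\emph{Proof}. We may suppose $x$ large. Redefine $g$ to be $1$ on every prime-power $q>z$. The $q$ affected are members of $E$, or higher powers. The latter have reciprocal sum $O(z^{-1/2})$, and $O(x^{1/2})$ of them do not exceed $x$. Each affected $q\le x$ divides at most $x/(Dq)+1$ terms of the progression, and each affected $q$ alters the product of the $\rho_p$ by at most $1/q$. These changes fall within the stated error.

Now apply Brun's pure sieve. For $p\le z$, $p\nmid D$, let $\mathcal A_p$ be the set of $n$ such that $g(p^j)=0$, where $p^j\,\|\,n$. It is a union of residue classes modulo a power of $p$ not exceeding $z^2$, and has density $1-\rho_p\le1/p$. The number of terms of the progression that lie in $j$ given sets $\mathcal A_p$ is therefore
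\[
\frac xD\prod(1-\rho_p)+O(z^{2j}).
\]
Use the Bonferroni inequalities of orders $r-1$ and $r$, where $r=[(\log x)^{1/3}/10]$. The remainders total $O(rz^{3r})=O(x^{1/2})$. The two main terms enclose $(x/D)\prod\rho_p$, and differ by at most
\[
\frac{x}{D\,r!}\Bigl(\sum_{p\le z}\frac1p\Bigr)^r\ll\frac xD\,e^{-(\log x)^{1/3}}.
\]
The lemma follows. \qed

\section{Automorphic Forms}

We return to the notation of the introduction.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that
\[
\pi_f(x,\xi)\ll x\exp\left(-c\,\frac{(\log x)^2}{\log Qx}\right)
\]
uniformly for all holomorphic newforms $f$ of weight $k\ge2$ and level $N$ without complex multiplication, all complex $\xi$, and all $x\ge Y^C$.
\end{theorem}

For $p\nmid N$ put
\[
b_p=a_p^2\,\overline{\psi(p)}=|a_p|^2.
\]
This is an algebraic integer, and $b_p\le4p^{k-1}$ by Deligne \cite{Deligne}. Let $K_f$ be the number field generated by the $a_n$, let $F$ be the subfield generated by the $b_p$, and set $d=[F:\Q]$. It is the degree of $F$ that will divide the cases.

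The conjugates of $f$ are newforms of weight $k$ and level $N$, again without complex multiplication, and are linearly independent. By the valence formula a nonzero form of weight $k$ on $\Gamma_1(M)$ has a nonzero coefficient of index at most $kM^2/12$. In particular, $d\le[K_f:\Q]\le Q^2$.

Extend the embeddings of $F$ to automorphisms $\sigma_1,\dots,\sigma_d$ of $\mathbb C$. Define multiplicative functions $g_j$ and $h_j$, supported on the squarefree integers prime to $N$, by
\[
g_j(p)=\sigma_j(a_p)\,p^{-(k-1)/2},\qquad h_j(p)=|g_j(p)|^2-1=\sigma_j(b_p)\,p^{1-k}-1.
\]
Then $|g_j(p)|\le2$ and $|h_j(p)|\le3$.

\begin{lemma}\label{orth}
For some $A\ge2$, each of the families $g_1,\dots,g_d$ and $h_1,\dots,h_d$ satisfies \eqref{eq:orth} with $H=Q^A$.
\end{lemma}

\noindent\emph{Proof}. The $g_j(p)$ are the Hecke eigenvalues of the unitary cuspidal representation of $GL_2$ generated by $f^{\sigma_j}$. The $h_j(p)$ are those of its adjoint lift to $GL_3$, which by Gelbart and Jacquet \cite{GJ} is cuspidal in the absence of complex multiplication. Denote either family of representations by $\Pi_1,\dots,\Pi_d$.

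Since the $b_p$ generate $F$, the $\Pi_j$ are pairwise inequivalent. Their central characters have finite order, so that no two differ by a twist $|\det|^{it}$. Hence, for $i\ne j$, the Rankin--Selberg function $L(s,\Pi_i\times\widetilde\Pi_j)$ is entire. Its conductor is $N^{O(1)}$, by \cite{BH}, and its archimedean parameters are $O(k)$. The functional equation and the Phragm\'en--Lindel\"of principle bound it by $(Q(1+|s|))^{O(1)}$ in the half-plane $\Re s\ge3/4$; cf.\ \cite[Chapter 5]{IK}.

The Dirichlet series with coefficients $g_i(n)\overline{g_j(n)}$, or $h_i(n)h_j(n)$, is this $L$-function multiplied by an Euler product. In the same half-plane the factors with $p\nmid N$ are $1+O(p^{-3/2})$, by Deligne's bound. Those with $p\mid N$ are polynomials in $p^{-s}$, and are $p^{O(1)}$ in size. Thus the series satisfies a bound of the same shape. Integrate it against $\Gamma(s)X^s$ and move the contour to $\Re s=3/4$. \qed

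\begin{lemma}\label{large}
For $x\ge2$,
\[
\pi_f(x,\xi)\ll x(\log Qx)^9\exp\left(-c_1\frac{\log d\,\log x}{\log Qx}\right).
\]
\end{lemma}

\noindent\emph{Proof}. The $O(\log Q)$ prime divisors of $N$ may be ignored. Let $E$ be the set of the remaining primes $p\le x$ with $a_p=\xi$, supposed nonempty. Choose $p^*$ in $E$ so that each of
\[
E^-=\{p\in E:p\le p^*\},\qquad E^+=\{p\in E:p\ge p^*\}
\]
contains at least half of $E$.

On $E$ the function $g_j(p)=\sigma_j(\xi)p^{-(k-1)/2}$ has constant argument and nonincreasing modulus. If $|g_j(p^*)|^2\ge1/2$, then
\[
\Bigl|\sum_{p\in E^-}g_j(p)\Bigr|\ge\frac{|E^-|}{2}.
\]
If not, then $h_j(p)\le-1/2$ throughout $E^+$. One of these alternatives holds for at least $d/2$ values of $j$. Apply Theorem \ref{sieve}, with $H=Q^A$, to the corresponding $g_j$ and $E^-$, or $h_j$ and $E^+$. \qed

We turn to small $d$, and begin with the standard consequences of (Z). For a more precise Chebotarev theorem of this kind see Frei, Sofos and Widmer \cite{FSW}. We write $d_K$ for the absolute value of the discriminant of a field $K$.

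\begin{lemma}\label{cheb}
Let $x\ge2$.

\emph{(i)} Let $\eta$ be a primitive Hecke character of finite order of a number field $K$, with conductor $\mathfrak f$, and put $\Delta_\eta=d_K\Nm\mathfrak f$. Then, the sum being over prime ideals of degree one,
\[
\sum_{\Nm\mathfrak p\le x}\eta(\mathfrak p)\log\Nm\mathfrak p=\delta_\eta x+O\left(x^{39/40}\log2\Delta_\eta\right),
\]
where $\delta_\eta$ is $1$ for trivial $\eta$ and $0$ otherwise.

\emph{(ii)} Let $L/\Q$ be Galois of degree $s$, unramified at the primes not dividing $M$, and let $\mathcal C$ be a union of conjugacy classes of its group. The number of primes $p\le x$, $p\nmid M$, with Frobenius class in $\mathcal C$ is
\[
\ll|\mathcal C|s^{-1}x+s^2x^{39/40}\log2sM.
\]
\end{lemma}

\noindent\emph{Proof}. Let $n=[K:\Q]$. Use the truncated explicit formula as in \cite{LO} or \cite[Theorem 5.15]{IK}, with the real part of each zero bounded by $31/32$ in place of $1/2$. The error in the sum over all prime-power ideals is then
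\[
O\left(x^{31/32}\log x\,\log(2\Delta_\eta x^n)\right).
\]
Higher powers, and primes of higher degree, contribute $O(nx^{1/2}\log x)$. By Minkowski's inequality $n\ll\log2d_K$, and (i) follows.

For (ii) take $\gamma\in\mathcal C$. Let $m$ be its order, $t$ the order of its centraliser, and $K$ its fixed field. Above each unramified $p$ whose Frobenius class contains $\gamma$ lie $t/m$ prime ideals of $K$ of degree one with Artin symbol $\gamma$ in $L/K$. The sum $\sum_\eta\overline{\eta(\gamma)}\eta(\mathfrak p)$, over the primitive characters attached to $L/K$, is $m$ on these ideals and is never negative. Hence
\[
t\sum_p\log p\le x+O\Bigl(x^{39/40}\sum_\eta\log2\Delta_\eta\Bigr).
\]
By the conductor--discriminant formula $\prod\Delta_\eta=d_L$, and $\log d_L\le s\log sM$ by \cite[Proposition 6]{Serre}. The class of $\gamma$ has $s/t$ members. Sum over the at most $s$ classes in $\mathcal C$. \qed

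\begin{lemma}\label{disc}
We have $\log2d_F\ll dk\log Q$.
\end{lemma}

\noindent\emph{Proof}. A $\Q$-linear functional on $K_f$ is a complex linear combination $\sum u_\sigma\sigma$ of the embeddings of $K_f$. If it vanishes on the $a_n$ with $n\le Q^2$, then $\sum u_\sigma f^\sigma=0$ by the valence formula, and every $u_\sigma$ is zero. These $a_n$ therefore span $K_f$, and their traces from $K_f$ to $F$ span $F$.

Thus $F$ has a basis of algebraic integers all of whose conjugates are $Q^{O(k)}$ in size. The discriminant of this basis is a nonzero multiple of $d_F$, and is at most $(dQ^{O(k)})^{2d}$ in modulus. \qed

For a prime ideal $\lambda$ of $F$ above $\ell$, choose a prime of $K_f$ above $\lambda$. Let
\[
\bar\rho_\lambda:\mathrm{Gal}(\overline\Q/\Q)\to GL_2(\overline\F_\ell)
\]
be the attached semisimple representation, \cite[Th\'eor\`eme 6.7]{DS}. At $p\nmid N\ell$ it is unramified, and Frobenius has trace $a_p$ and determinant $\psi(p)p^{k-1}$. Let $G_\lambda$ be its image in $PGL_2(\overline\F_\ell)$, and let $\omega$ be the cyclotomic character $\modd\ell$. For odd $\ell$ a matrix has trace zero precisely when its projective image is an involution. We need three further facts.

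(a) The prime-to-$\ell$ conductor of $\bar\rho_\lambda$ divides $N$; Carayol \cite{Carayol}.

(b) If $\ell\nmid N$ and $\ell>k$, then the semisimplification of $\bar\rho_\lambda$ on inertia at $\ell$ is $1\oplus\omega^{k-1}$ or $\omega_2^{k-1}\oplus\omega_2^{\ell(k-1)}$, where $\omega_2$ is a fundamental character, of order $\ell^2-1$. This is due to Deligne and Fontaine; see \cite[Theorems 2.5, 2.6]{Edixhoven}.

(c) By Dickson's classification, if $\ell\ge5$, then one of the following holds: $\bar\rho_\lambda$ is reducible and $G_\lambda$ is cyclic; $G_\lambda$ is dihedral of order prime to $\ell$; $G_\lambda$ is $A_4$, $S_4$ or $A_5$; $G_\lambda$ is conjugate to $PSL_2(\F_q)$ or $PGL_2(\F_q)$ for a power $q$ of $\ell$.

\begin{lemma}\label{image}
There is a nonzero algebraic integer $\beta$ in $F$, with
\[
\log|\Nm\beta|\ll dk(\log Q)^2,
\]
such that $G_\lambda$ is conjugate to $PSL_2(\F_\ell)$ or $PGL_2(\F_\ell)$ whenever $\lambda$ has degree one, $\lambda\nmid\beta$, and $\ell>6k$.
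\end{lemma}

\noindent\emph{Proof}. Let $\chi$ be a real nonprincipal character $\modd{8N}$. The series
\[
\sum_{(n,2N)=1}(1-\chi(n))a_ne^{2\pi inz}
\]
is a form of weight $k$ on $\Gamma_1(64N^3)$, and is nonzero since $f$ does not have complex multiplication. Hence $\chi(n)=-1$ and $a_n\ne0$ for some $n\le Q^6$. Some prime $p$ with $\chi(p)=-1$ divides $n$ to an odd exact power. Then $a_p\ne0$, for otherwise the Hecke recursion would make $a_{p^j}$ vanish for every odd $j$.

Choose such primes successively, each time for a character that is $1$ on all the primes already chosen. Each choice halves the group of such real characters. We obtain a set $P$ of $O(\log Q)$ primes $p\le Q^6$, with $p\nmid2N$ and $b_p\ne0$, such that every real nonprincipal character $\modd{8N}$ is $-1$ somewhere on $P$.

By Linnik's theorem there is also a prime $p_0\equiv1\modd N$ with $p_0\le Q^{O(1)}$. Put
\[
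\beta=Np_0\left((1+p_0^{k-1})^2-b_{p_0}\right)\prod_{p\in P}p\,b_p.
\]
Deligne's bound shows that $\beta\ne0$ and, applied to each conjugate of $f$, gives the stated estimate for its norm.

Let $\lambda$ be as in the statement. Then $\ell\nmid N$, $\ell\ne p_0$ and $\ell\notin P$. By (b) the image of inertia at $\ell$ in $G_\lambda$ contains an element of order at least $(\ell-1)/(k-1)>5$. This excludes $A_4$, $S_4$ and $A_5$.

Suppose that $\bar\rho_\lambda$ is reducible. Its two characters are powers of $\omega$ on inertia at $\ell$. Since $\ell+1\nmid k-1$, the first case of (b) obtains. By (a), $\bar\rho_\lambda=\eta_1\oplus\eta_2\omega^{k-1}$ with Dirichlet characters $\eta_i\modd N$. Evaluation at $p_0$ shows that $b_{p_0}\equiv(1+p_0^{k-1})^2\modd\lambda$, contrary to $\lambda\nmid\beta$.

Suppose that $G_\lambda$ is dihedral of order prime to $\ell$, and let $\chi$ be the quadratic character whose kernel is the group of rotations. The image of inertia at $\ell$ is tame, hence cyclic. Its order exceeds $2$, so that it consists of rotations. Thus $\chi$ is ramified only at divisors of $N$, and may be viewed $\modd{8N}$. Take $p\in P$ with $\chi(p)=-1$. Its Frobenius element is an involution in $G_\lambda$, whence $\lambda\mid b_p$. This is again a contradiction.

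Only the last case of (c) remains. The function $u=(\mathrm{trace})^2/\det$ is defined on $G_\lambda$. At Frobenius elements, and therefore everywhere, it takes values $b_pp^{1-k}$ that lie in $\F_\ell$. On $PSL_2(\F_q)$ it takes $(q+1)/2$ distinct values. Hence $q=\ell$. \qed

\begin{lemma}\label{small}
If $x\ge(dk\log Q)^{C_1}$, then $\pi_f(x,\xi)\ll x^{1-1/400}$.
\end{lemma}

\noindent\emph{Proof}. Put $y=x^{1/400}$. By Lemmas \ref{cheb} and \ref{disc} the prime ideals of $F$ of degree one satisfy
\[
\sum_{y<\Nm\lambda\le2y}\log\Nm\lambda=y+O\left(y^{39/40}dk\log Q\right).
\]
If $C_1$ is large enough, then this exceeds $\log|\Nm\beta|$, and $y>6k\log Q$. There is consequently an ideal $\lambda$, of norm $\ell$ in $(y,2y]$, to which Lemma \ref{image} applies.

Let $G$ be the image of Galois in $PGL_2(\F_\ell)\times\F_\ell^*$ under the projectivisation of $\bar\rho_\lambda$ together with $\omega$. It has at most $\ell^4$ elements, and its commutator subgroup is $PSL_2(\F_\ell)\times\{1\}$.

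We may assume that $a_p=\xi$ for some $p\nmid N$, so that $b=|\xi|^2$ is an integer of $F$. If $a_p=\xi$ and $p\nmid N\ell$, then the Frobenius element $(\gamma,t)$ of $p$ satisfies
\[
u(\gamma)\,t^{k-1}\equiv b\modd\lambda.
\]
On a coset of the commutator subgroup $t$ is constant, and the $\gamma$ are represented by the $\ell^3-\ell$ matrices of a given determinant. The congruence allows at most two values for the trace, and each belongs to at most $\ell^2+\ell$ of these matrices. Thus it is satisfied by a proportion at most $2/(\ell-1)$ of $G$. By Lemma \ref{cheb}(ii),
\[
\pi_f(x,\xi)\ll x/\ell+\ell^8x^{39/40}\log Q\ell\ll x/y+y^9x^{39/40}\ll x^{1-1/400},
\]
as asserted. \qed

\noindent\emph{Proof of Theorem \ref{main}}. For any given constant $C_2$ we may fix $C$ so large that
\begin{equation}\label{eq:logs}
\frac{(\log x)^2}{\log Qx}\ge C_2\log\log Qx,\qquad x\ge Y^C.
\end{equation}
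Indeed, if $x\le Q$, then the left side is at least $\frac12C^2\log\log Q$ by the definition of $Y$. If $x>Q$, then it is at least $\frac12\log x$, and $x\ge2^C$.

Suppose that $d>x^{1/(2C_1)}$. Lemma \ref{large} gives
\[
\pi_f(x,\xi)\ll x(\log Qx)^9\exp\left(-\frac{c_1}{2C_1}\,\frac{(\log x)^2}{\log Qx}\right),
\]
and by \eqref{eq:logs} half of the exponential saving absorbs the logarithms.

Suppose instead that $d\le x^{1/(2C_1)}$. Since $k\log Q\le Y$,
\[
(dk\log Q)^{C_1}\le x^{1/2}Y^{C_1}\le x
\]
provided $C\ge2C_1$. Lemma \ref{small} applies, and is sufficient if $c\le1/400$.

This completes the proof of Theorem \ref{main}. \qed

\emph{Remarks}. Let $\rho_p$ be defined as in Lemma \ref{brun}, with $g$ the characteristic function of the integers for which $a_n\ne0$. Serre's density is $\rho=\prod\rho_p$. We always have $\rho_p\ge1-p^{-1}$, and $\rho_p\ge1-p^{-2}$ if $a_p\ne0$. After enlarging $C$, Theorem \ref{main} and \eqref{eq:logs} show that $\pi_f(x,0)\ll x(\log x)^{-2}$ for $x\ge Y^C$. Hence
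\begin{equation}\label{eq:tail}
\sum_{\substack{p>Y^C\\ a_p=0}}\frac1p\ll1,\qquad\rho\gg\frac1{\log Y}.
\end{equation}

In a fixed weight, if $d$ is at most a power of $\log N$, or at least a power of $N$, then Lemma \ref{small} or Lemma \ref{large} gives a power saving as soon as $x$ reaches a suitable power of $\log N$. The size of $Y$ is dictated by the intermediate degrees.

\emph{Uniformities}. We consider in turn the weight, the modulus of a progression, and the question of Elliott and Kish.

\begin{theorem}\label{levelone}
Uniformly for all normalised cuspidal Hecke eigenforms on $SL(2,\mathbb Z)$, of every weight,
\[
\pi_f(x,0)\ll x\exp\left(-\frac{c\log x}{(\log\log x)^2}\right),\qquad x\ge16.
\]
In particular, $\rho$ exceeds a positive absolute constant.
\end{theorem}

\noindent\emph{Proof}. We may assume $x$ large. Put $w=\log x/(1200\log\log x)$. For each prime $\ell$ with $5\le\ell\le w$ choose any $\lambda$ above $\ell$, and write $G_\ell$ for $G_\lambda$. Complex conjugation gives an involution in $G_\ell$.

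By a theorem of Serre and Tate, \cite[Theorem 3.4]{Edixhoven}, $\bar\rho_\lambda$ is a twist by a power of $\omega$ of the representation attached to an eigenform $\modd\ell$ of level one and weight at most $\ell+1$. The forms of such a weight make up a Hecke module, defined over $\F_\ell$, of dimension at most $\ell$. The traces and determinants of $\bar\rho_\lambda$ therefore lie in a field of degree at most $\ell$ over $\F_\ell$, and the representation may be realised over that field, \cite[Lemme 6.13]{DS}. Hence
\[
|G_\ell|\le\ell^{3\ell}\le x^{1/400}.
\]

We claim that $G_\ell$ has a quotient, of order $s_\ell\ge2$, in which the images of the involutions of $G_\ell$ make up a proportion at most $s_\ell^{-1/15}$. Note that $3/4<60^{-1/15}$, and go through the list (c).

For $PSL_2(\F_q)$ and $PGL_2(\F_q)$ take the group itself. Its order is at most $q^3$, and the proportion is at most $1/(q-1)\le q^{-1/5}$. For $A_4$, $S_4$ and $A_5$ again take the group itself; the proportion is at most $3/8$. A cyclic group of even order, or a dihedral group with an odd number of rotations, has a quotient of order $2$ in which all the involutions have the same image. For a dihedral group with an even number of rotations, factor out the squares of the rotations. Two of the four resulting classes consist of rotations, and only one rotation is an involution, so that the proportion is at most $3/4$. The claim is proved.

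The field cut out by this quotient is ramified at no prime but $\ell$. Since $\Q$ has no unramified extension, these fields are linearly disjoint. Adjoin them one at a time until the degree $s$ first exceeds $x^{1/400}$, or until they are exhausted. Then
\[
\min\left(x^{1/400},2^{\pi(w)-2}\right)\le s\le x^{1/200}.
\]
If $p>w$ and $a_p=0$, then the Frobenius element of $p$ is an involution in every $G_\ell$. Lemma \ref{cheb}(ii) gives
\[
\pi_f(x,0)\ll xs^{-1/15}+x^{39/40+1/100}\log x.
\]
As $\pi(w)\gg\log x/(\log\log x)^2$, the bound follows. By partial summation the sum of the reciprocals of the primes with $a_p=0$ is absolutely bounded, whence $\rho\gg1$. \qed

\begin{theorem}\label{progressions}
Given $k\ge2$ and $\varepsilon>0$, there is a $\delta>0$ such that
\[
\sum_{\substack{n\le x,\ a_n\ne0\\ n\equiv a\modd D}}1=\frac xD\prod_{p\nmid D}\rho_p\cdot\left(1+O_{k,\varepsilon}\left(e^{-\delta(\log x)^{1/3}}\right)\right)
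\]
as $x\to\infty$, uniformly for $(a,D)=1$, $D\le x^\delta$, and all newforms of weight $k$ and level $N\le x^{1/\varepsilon}$ without complex multiplication.

In level one the formula holds with absolute constants, uniformly in the weight, for $D\le\exp(\delta\log x/(\log\log x)^2)$.
\end{theorem}

\noindent\emph{Proof}. For the first assertion allow constants to depend upon $k$ and $\varepsilon$. Then $\log Q\ll\log x$, and $z=\exp((\log x)^{2/3})$ exceeds $Y^C$ when $x$ is large. For $t\ge z$,
\[
\frac{(\log t)^2}{\log Qt}\gg\min\left(\frac{(\log t)^2}{\log x},\log t\right)\ge(\log t)^{1/2}.
\]
Theorem \ref{main} and partial summation provide a $\kappa>0$ for which
\[
\sum_{\substack{p>z\\ a_p=0}}\frac1p\ll e^{-\kappa(\log x)^{1/3}},\qquad\pi_f(x,0)\ll x^{1-\kappa}.
\]
In particular, $\prod_{p\nmid D}\rho_p\gg1/\log z$. If $\delta$ is small enough, then each error term in Lemma \ref{brun} is admissible. For the second assertion use Theorem \ref{levelone} in the same way. \qed

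For a nonprincipal Dirichlet character $\chi\modd D$, and the coefficients $a_p$ of either a holomorphic or a Maass newform, define
\[
T(x)=\sum_{\substack{p\le x\\ a_p\ne0}}\frac{1-\Re\chi(p)}{p},\qquad x\ge2.
\]

\begin{theorem}\label{question}
\emph{(i)} If $f$ is a holomorphic newform of weight $k\ge2$ without complex multiplication, then
\[
T(x)\ge\log\frac{\log x}{\log(Y\log D)}-O(1).
\]
Thus, for $B\ge0$, an inequality $T(x)\le B$ with $x\ge(Y\log D)^{C_3e^B}$ forces a newform of weight $k\ge2$ to have complex multiplication.

\emph{(ii)} If $f$ is a Maass newform with trivial nebentypus, not of dihedral, tetrahedral or octahedral type, then uniformly in $\chi$
\[
T(x)\ge\frac14\log\frac{\log x}{\log\log3D}-O_f(1).
\]
\end{theorem}

\noindent\emph{Proof}. Apply Lemma \ref{cheb}(i) to the primitive character that induces $\chi$. Allowing for the prime divisors of $D$,
\[
\sum_{p\le t}\chi(p)\log p\ll t^{39/40}\log D.
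\]
Hence $\sum_{w<p\le x}\chi(p)/p\ll1$ whenever $x\ge w\ge(\log3D)^{40}$. The terms of $T(x)$ are nonnegative, and so
\begin{equation}\label{eq:T}
T(x)\ge\log\frac{\log x}{\log w}-2\sum_{\substack{w<p\le x\\ a_p=0}}\frac1p-O(1).
\end{equation}
This inequality holds trivially when $x<w$. Taking for $w$ a sufficiently large fixed power of $Y\log D$, we obtain (i) from \eqref{eq:tail}.

In case (ii) we use the familiar method of moments. The symmetric square and fourth power lifts of $f$ are cuspidal, by \cite{GJ}, \cite{Kim} and \cite{KS}. For $p$ not dividing the level let $A_m(p^j)$ be the sum of the $j$th powers of the Satake parameters of the $m$th lift, and put
\[
W(p^j)=\left|1-A_2(p^j)+A_4(p^j)\right|^2.
\]
For $s>1$ the series $\sum W(p^j)p^{-js}\log p$ is a signed sum of the logarithmic derivatives of nine partial Rankin--Selberg $L$-functions. At $s=1$ the three diagonal functions have simple poles, and the others are holomorphic and nonzero, by \cite{JS} and \cite{Shahidi}. The series is therefore asymptotic to $3/(s-1)$ as $s\to1+$, and Karamata's Tauberian theorem gives
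\[
\sum_{p^j\le t}W(p^j)p^{-j}\log p\le\frac{27}{8}\log t+O_f(1).
\]
If $a_p=0$, then $A_2(p)=-1$, $A_4(p)=1$ and $W(p)=9$. By partial summation
\[
\sum_{\substack{w<p\le x\\ a_p=0}}\frac1p\le\frac38\log\frac{\log x}{\log w}+O_f(1),\qquad x\ge w\ge2.
\]
Insert this into \eqref{eq:T} with $w=(\log3D)^{40}$. The case $x<w$ is again trivial. \qed

\begin{example}
For large $y$, Linnik's theorem supplies a prime $D\equiv1$ modulo $8\prod_{p\le y}p$ with $\log D\asymp y$. The Legendre symbol $\modd D$ is $1$ on every prime up to $y$. For any form whatever,
\[
T(x)\le2\log\frac{\log x}{\log y}+o(1),\qquad x\ge y\to\infty.
\]
Thus, given $B>0$, the inequality $T(x)\le B$ may persist until $x$ reaches $(\log D)^{\exp(B/2)+o(1)}$. The threshold in Theorem \ref{question}, a power of $\log D$ whose exponent is exponential in $B$, has the correct shape.

Likewise, twist Ramanujan's form by a primitive character of conductor $2\prod_{p\le y}p$. The resulting newform has $\log N\asymp y$, and $a_p=0$ for every $p\le y$. In Theorems \ref{main} and \ref{question}, therefore, $Y$ cannot be replaced by anything smaller than a power of $\log N$.
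\end{example}

\emph{Closing comments}. We have not reached a power of $\log N$ in Theorem \ref{main} for every form. Nor, outside level one, have we removed the factor $k$ from $Y$. Both halves of the proof of \eqref{eq:main} depend upon the coefficients being algebraic, and neither yields an analogue of Serre's theorem for Maass forms.

\begin{thebibliography}{99}

\bibitem{BD} N. Billerey and L. V. Dieulefait, \emph{Explicit large image theorems for modular forms}, J. London Math. Soc. (2) \textbf{89} (2014), 499--523.

\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory \textbf{65} (1997), 183--196.

\bibitem{Carayol} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. \textbf{59} (1989), 785--801.

\bibitem{CT} Cureton and Thorner, preprint, 2026, Theorem 1.1 and Corollary 1.2, as quoted in the introduction of \cite{Liu}.

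\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem{Edixhoven} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem{Elkies} N. D. Elkies, \emph{Distribution of supersingular primes}, Ast\'erisque \textbf{198--200} (1991), 127--132.

\bibitem{EK} P. D. T. A. Elliott and J. Kish, \emph{Harmonic analysis on the positive rationals II: multiplicative functions and Maass forms}, arXiv:1405.7132.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

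\bibitem{GTW} A. Gafni, J. Thorner and P.-J. Wong, \emph{Almost all primes satisfy the Atkin--Serre conjecture and are not extremal}, arXiv:2003.09026.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558, 777--815.

\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{KS} H. H. Kim and F. Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. \textbf{112} (2002), 177--197.

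\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{Linnik} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, C. R. (Doklady) Acad. Sci. URSS \textbf{36} (1942), 119--120.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{Ribet} K. A. Ribet, \emph{On $\ell$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

\bibitem{Rohrlich} D. E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

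\bibitem{Serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Shahidi} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{A Chebotarev variant of the Brun--Titchmarsh theorem and bounds for the Lang--Trotter conjectures}, arXiv:1606.09238.

\end{thebibliography}

\end{document}
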